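\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\kn}{\widetilde{\boldsymbol{\delta}}}
\newcommand{\de}{\widetilde{\delta}}
\newcommand{\ks}{\boldsymbol{\kappa}^{\mathrm{Heeg}}}
\newcommand{\La}{\boldsymbol{\Lambda}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
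\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A higher Gross--Zagier formula over totally real fields]{A higher Gross--Zagier formula and the structure of Selmer groups over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.-H. Kim compared the Heegner point Kolyvagin system of a rational elliptic curve with the Kurihara numbers of the curve and of its quadratic twist. His argument depends on Kato's Euler system. We prove such a higher Gross--Zagier formula, and a higher Waldspurger formula, for modular elliptic curves over any totally real field. We assume nothing about the Selmer coranks, the non-vanishing of either side, or the reduction at $p$. As a consequence, Kurihara numbers determine the structure of Selmer groups over totally real fields whenever those of the curve and of one imaginary quadratic twist are non-zero.
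\end{abstract}
\maketitle

\section{Introduction}

\subsection{The higher Gross--Zagier formula}
Let $E$ be an elliptic curve over $\Q$ and $K$ an imaginary quadratic field over which $E$ has root number $-1$. Kim's higher Gross--Zagier formula \cite[Theorem 2.3]{KimGZ} relates the divisibility of the Heegner point Kolyvagin system $\ks$ to that of the Kurihara numbers $\kn(E)$ and $\kn(E^K)$, which are Kolyvagin derivatives of modular symbols. It assumes that all three collections are non-zero. Its quantitative part also assumes that the Selmer coranks of $E$ and $E^K$ differ by one. The companion Waldspurger formula \cite[Theorem 2.5]{KimGZ} assumes that a bipartite Euler system is free.

Both formulas are obtained by computing one Selmer group in two ways. The computation by Kurihara numbers \cite{Kur,KimSel} rests on Kato's Euler system, of which no analogue is known over a general totally real field $F$.

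We compare the two sides directly, over any totally real $F$. The result (Theorem \ref{thm:GZ}) is the family of equalities
\[
2\,\partial^{(i)}(\ks)+c=\partial^{(i+1)}(\kn(E^{\eps_i}))+\partial^{(i)}(\kn(E^{-\eps_i}))\qquad(i\geq0)
\]
in $\Z\cup\{\infty\}$. Here $E^+=E$, $E^-=E^K$, the signs $\eps_i$ alternate, $c$ does not depend on $i$, and $\partial^{(i)}$ measures the divisibility of the terms indexed by $i$ primes. The description of Selmer groups by modular symbols is an input in \cite{KimGZ}. Here it is an output (Theorem \ref{thm:structure}), and to our knowledge it is new for every $F\neq\Q$.

\subsection{From modular symbols to CM points}
A prime $q$ occurring in a Kurihara number satisfies $\Nm q\equiv1$ and $a_q\equiv2\pmod{p^k}$, so it is also a level raising prime. We take it inert in $K$. Such primes are excluded from the usual theory of bipartite Euler systems, which requires $\Nm q\not\equiv\pm1\pmod p$. The proof has three steps.
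\begin{enumerate}
\item For each product $S$ of such primes we construct, as a determinant in a Galois deformation ring, a Hecke operator $T_S$ that cuts out the forms of level $NS$ congruent to $E$ modulo $p^k$ (\S\ref{sec:raising}). It replaces Ihara's lemma and multiplicity one.
\item A tame exceptional zero computation trades a Kolyvagin derivative at $q$ for level raising at $q$. Iterating it turns a product of two Kurihara numbers into the self-pairing of Gross points under $T_S$ (\S\ref{sec:wald}).
\item These pairings satisfy two reciprocity laws with symmetric tensors of Selmer classes (\S\ref{sec:rec}), and the laws determine their valuations (\S\ref{sec:comparison}).
\end{enumerate}

\subsection{Earlier work}
Over $\Q$, the non-vanishing of $\ks$ and $\kn$ has been deduced in many cases from Iwasawa main conjectures \cite{Zha,Swe,KimGZ,BCGS,CS,LeZ}, and \cite{BCGS,CS} compute their divisibility indices. These papers treat the two collections separately. Over totally real fields, Longo \cite{Lon} and Nekov\'a\v{r} \cite{Nek07,Nek12} control Selmer groups in analytic rank at most one. Loeffler--Zerbes \cite{LoZ} study cyclotomic Iwasawa theory over real quadratic fields.

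Our first step uses the determinant familiar from complete intersection criteria \cite{SRS}. The second adapts the method of Greenberg--Stevens \cite{GS} in the tame form due to de Shalit \cite{dS}. The geometry of the third is that of Ribet \cite{Rib} and Bertolini--Darmon \cite{BD97,BD05}, and the rigidity argument follows Mazur--Rubin \cite{MR} and Howard \cite{How}. Exchanging level raising primes for Kolyvagin primes is an idea of W.~Zhang \cite{Zha}, and we pass to the limit in $k$ with Sweeting's ultraprimes \cite{Swe}.

\section{Statement of the main results}

\subsection{Working hypotheses}\label{subsec:hyp}
Let $F$ be a totally real field of degree $d$. Let $E/F$ be a modular elliptic curve of conductor $N$, with newform $f$ and Hecke eigenvalues $a_v$. Let $K/F$ be a totally imaginary quadratic extension, with discriminant $D$ and character $\chi_K$, and let $p\geq5$ be a prime. Throughout the paper we assume:
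\begin{itemize}
\item[(a)] $\overline\rho:G_K\to\mathrm{Aut}(E[p])$ is surjective;
\item[(b)] $N=N^+N^-$, where the primes of $N^+$ split in $K$ and $N^-$ is a square-free product of inert primes.
\end{itemize}
Write $\nu(n)$ for the number of prime factors of an ideal $n$. The root numbers satisfy $W(E)W(E^K)=(-1)^{d+\nu(N^-)}$. Let $r^\pm$ be the corank of $\Sel(F,E^\pm[p^\infty])$, and let $f_i^\pm$ be the valuation of the $i$-th Fitting ideal of its Pontryagin dual. The symbol $\doteq$ means equality up to a $p$-adic unit.

\subsection{Kurihara numbers}
For a square-free ideal $\fc$ prime to $NDp$, let $G_\fc$ be the $p$-part of the ray class group modulo $\fc$. The Mazur--Tate elements $\theta_\fc(E)\in\Z_p[G_\fc]$ are characterized by
\begin{equation}\label{eq:MT}
\chi(\theta_\fc)=\tau(\chi)L(E,\chi^{-1},1)/\Omega_E\quad(\chi\text{ primitive}),\qquad
\theta_{\fc v}\longmapsto(a_v-[v]-[v]^{-1})\,\theta_\fc .
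\end{equation}
Here $\tau(\chi)$ is the Gauss sum and $\Omega_E$ is any period for which all $\theta_\fc$ are integral (see \S\ref{subsec:symbols}). For $\eps=\pm1$ and $k\geq1$, let $\cP_k^\eps$ be the set of primes $q\nmid Np$ inert in $K$ such that
\[
\Nm q\equiv1,\quad a_q\equiv2\eps\pmod{p^k},\qquad \mathrm{Frob}_q\text{ is not a scalar on }E[p].
\]
For such $q$ put $\eps_q=\eps$. Let $\cN_k^\eps$ and $\cN_k$ be the sets of square-free products of primes in $\cP_k^\eps$ and in $\cP_k=\cP_k^+\cup\cP_k^-$, respectively.

Call a prime $v\nmid NDp$ \emph{auxiliary} if $a_v\not\equiv\pm2\pmod p$. For $n\in\cN_k^\eps$, choose a product $\fr$ of distinct auxiliary primes and characters $\chi_q:G_{n\fr}\to\Z/p^k$, for $q\mid n$, such that $\chi_q$ is surjective on the inertia group at $q$ and unramified at the other primes of $n$. The \textbf{Kurihara number} at $n$ is
\[
\de_n(E^\eps)=\sum_{g\in G_{n\fr}}\theta_{n\fr}(E^\eps)(g)\prod_{q\mid n}\chi_q(g)\in\Z/p^k ,
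\]
where $\theta(g)$ denotes the coefficient of $g$. By Lemmas \ref{lem:char} and \ref{lem:welldef}, such choices exist and affect $\de_n$ only by a unit. For $F=\Q$ one can take $\fr=1$, which gives the usual definition.

Give elements of $\Z/p^k$ valuations in $\{0,\dots,k\}$, and put
\begin{gather*}
\partial^{(i)}(\kn(E^\eps))=\lim_{k\to\infty}\min\{\ord_p\de_n(E^\eps):n\in\cN^\eps_k,\ \nu(n)=i\},\\
\partial^{(\infty)}=\min_i\partial^{(i)},\qquad \ord=\min\{i:\partial^{(i)}<\infty\}.
\end{gather*}
The limit is that of a non-decreasing sequence. A collection is called \emph{non-zero} if its $\partial^{(\infty)}$ is finite.

\subsection{Heegner points and Gross points}
Let $\cP_k^{\mathrm{ac}}$ be the set of primes $\ell\nmid Np$ inert in $K$ with $\Nm\ell+1\equiv a_\ell\equiv0\pmod{p^k}$, and let $\cN_k^{\mathrm{ac}}$ be the set of their square-free products. If $d+\nu(N^-)$ is odd, then $E$ is a quotient of the Jacobian of a Shimura curve. Heegner points then give Kolyvagin's classes $\kappa_m\in H^1(K,E[p^k])$ for $m\in\cN_k^{\mathrm{ac}}$. Let $\ord_p\kappa_m$ be the largest $j\leq k$ such that $\kappa_m$ maps to zero in $H^1(K,E[p^j])$, and define the invariants of $\ks$ as above.

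Call $S\in\cN_k$ \emph{definite} if $d+\nu(N^-S)$ is even, and \emph{indefinite} otherwise. For definite $S$, let $P$ be the divisor of Gross points of conductor one for the definite quaternion algebra of discriminant $N^-S$, as in \S\ref{subsec:CM}. Put
\[
\Lambda_S=(T_SP,P)\in\Z/p^k,
\]
with $T_S$ as in Proposition \ref{prop:T}. This is a quadratic expression in the toric periods of the mod $p^k$ eigenforms congruent to $f$. It plays the role of the square of $\lambda^{\mathrm{bip}}_S$ in \cite{KimGZ}. The construction of $T_S$ involves a constant $e_f\in\Z_p\setminus\{0\}$ independent of $k$. We define the invariants of $\La$ using $\ord_p\Lambda_S-\nu(S)\ord_pe_f$.

\subsection{Higher Gross--Zagier and Waldspurger formulas}

\begin{thm}\label{thm:GZ}
Suppose that $d+\nu(N^-)$ is odd, and put $\eps_i=(-1)^{i+1}W(E)$. There is an integer $c$ such that, for every $i\geq0$,
\begin{equation}\label{eq:GZ}
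2\,\partial^{(i)}(\ks)+c=\partial^{(i+1)}(\kn(E^{\eps_i}))+\partial^{(i)}(\kn(E^{-\eps_i}))
\end{equation}
in $\Z\cup\{\infty\}$. The system $\ks$ is non-zero if and only if both $\kn(E)$ and $\kn(E^K)$ are non-zero. In that case
\begin{gather*}
\ord(\ks)+1=\max\{\ord(\kn(E)),\ord(\kn(E^K))\}=\max\{r^+,r^-\},\\
2\big(\partial^{(i)}(\ks)-\partial^{(\infty)}(\ks)\big)=f_{i+1}^{\eps_i}+f_i^{-\eps_i}\qquad(i\geq0).
\end{gather*}
\end{thm}

When $|r^+-r^-|=1$ and $i=\ord(\ks)$, the last quantity is the length of $\Sel(K,E[p^\infty])_{/\mathrm{div}}$. For $F=\Q$ this is Kim's formula.

\begin{thm}\label{thm:W}
There are integers $C_1,C_2\geq0$ with the following properties.
\begin{enumerate}
\item For all $k$ and all $n^\pm\in\cN_k^\pm$ with $(-1)^{\nu(n^\pm)}=W(E^\pm)$,
\[
p^{C_1}\Lambda_{n^+n^-}\doteq p^{C_2}e_f^{\nu(n^+n^-)}\,\de_{n^+}(E)\,\de_{n^-}(E^K)\quad\text{in }\Z/p^k .
\]
\item Suppose that $d+\nu(N^-)$ is even. For every even $i$,
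\[
\partial^{(i)}(\La)+C_1-C_2=\min_{a+b=i}\big(\partial^{(a)}(\kn(E))+\partial^{(b)}(\kn(E^K))\big).
\]
If $\La$ is non-zero, then $\ord(\La)=r^++r^-$, and $\partial^{(\ord(\La))}(\La)-\partial^{(\infty)}(\La)$ is the length of $\Sel(K,E[p^\infty])_{/\mathrm{div}}$.
\end{enumerate}
\end{thm}

\subsection{The structure of Selmer groups}

\begin{thm}\label{thm:structure}
Suppose that $\kn(E^K)$ is non-zero, and write $r=r^+$. If $i\geq r$ and $i\equiv r\pmod2$, then
\[
\partial^{(i)}(\kn(E))=\partial^{(\infty)}(\kn(E))+f_i^+ .
\]
For all other $i$ we have $\partial^{(i)}(\kn(E))=\infty$. In particular, if $\kn(E)$ is non-zero, then $\ord(\kn(E))=r$ and
\begin{gather*}
\Sel(F,E[p^\infty])\simeq(\Q_p/\Z_p)^{r}\oplus\bigoplus_{i\geq0}(\Z/p^{d_i})^{2},\\
2d_i=\partial^{(r+2i)}(\kn(E))-\partial^{(r+2i+2)}(\kn(E)).
\end{gather*}
\end{thm}

The hypothesis on $E^K$ can usually be arranged by choosing $K$.

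\begin{prop}\label{prop:low}
\begin{enumerate}
\item Let $A$ be $E$ or $E^K$. Then $\kn(A)$ is non-zero if $L(A,1)\neq0$. It is also non-zero if $L(A,s)$ has a simple zero at $s=1$, provided that $d$ is odd or $E$ has a prime of multiplicative reduction.
\item Let $E/F$ be modular with surjective mod $p$ representation. Suppose that $d$ is odd, or $W(E)=1$, or $E$ has a prime of multiplicative reduction. Then infinitely many $K$ satisfy {\rm(a)}, {\rm(b)} and $\kn(E^K)\neq0$.
\end{enumerate}
\end{prop}

Theorem \ref{thm:W}(1) is proved in \S\ref{sec:wald}, and the other statements in \S\ref{subsec:proofs}.

\begin{rem}
\begin{enumerate}
\item We do not prove that $\kn(E)$ is always non-zero. Theorem \ref{thm:GZ} shows that Kolyvagin's conjecture for $E/K$ is equivalent to the non-vanishing of $\kn(E)$ and $\kn(E^K)$.
\item Our invariants use primes inert in $K$ and a limit in $k$, while \cite{KimGZ} takes a minimum over all Kolyvagin primes. For $F=\Q$ and non-zero collections, the differences $\partial^{(i)}-\partial^{(\infty)}$ agree in the two conventions, since both are given by the same Fitting ideals \cite{KimSel,Kol}. We make no claim about Kurihara numbers at primes split in $K$.
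\end{enumerate}
\end{rem}

\section{Quick review of modular symbols, CM points and Selmer groups}

Let $\fm$ be the maximal ideal attached to $\overline\rho$ in the Hecke algebra away from a finite set of primes. It is not Eisenstein. Hypothesis (a) gives $[F(\mu_p):F]=p-1$, so all isotropy groups below have order prime to $p$. Fix uniformizers $\varpi_v$.

\subsection{Modular symbols}\label{subsec:symbols}
For a compact open subgroup $\cU\subset\mathrm{PGL}_2(\widehat F)$, put
\[
Y_\cU=\mathrm{PGL}_2(F)\backslash(\mathbb C\setminus\mathbb R)^d\times\mathrm{PGL}_2(\widehat F)/\cU,\qquad
H_\cU=H_d^{\mathrm{BM}}(Y_\cU,\Z_p)_\fm/\text{torsion}.
\]
Hecke operators act on the right. The cohomology of the boundary is Eisenstein. Hence $H_\cU$ is a lattice in the cuspidal homology, and the intersection pairing $(\ ,\ )$ on it takes values in $\Z_p$.

Let $\psi:\mathbb A_F^\times/F^\times\to G$ be a continuous homomorphism to a finite abelian $p$-group. Put $\psi^+=\psi$ and $\psi^-=\psi\chi_K$, with values in $\Z_p[G]^\times$. Identify an idele $a$ with $\diag(a,1)$. Given $g\in\mathrm{PGL}_2(\widehat F)$, choose an open subgroup $V\subset\widehat{\mathcal O}_F^\times$ killed by $\psi^\pm$ with $g^{-1}Vg\subset\cU$. The map
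\[
F^\times\backslash\mathbb A_F^\times/V\to Y_\cU,\qquad a\mapsto[\sqrt{-1}\,a_\infty,\ a_{\mathrm{fin}}\,g]
\]
is proper. Push forward the fundamental class weighted by $\psi^\pm$, and divide by $[\widehat{\mathcal O}_F^\times:V]$. The result $\be^\pm(g)\in H_\cU\otimes\Q_p[G]$ is independent of $V$, and $[\widehat{\mathcal O}_F^\times:V]\,\be^\pm(g)$ is integral. The linear extension of $g\cU\mapsto\be^\pm(g)$ commutes with Hecke operators and with pushforward. Moreover
\begin{equation}\label{eq:equiv}
\be^\pm(ag)=\psi^\pm(a)^{-1}\be^\pm(g),\qquad \be^\pm(wg)=\eta^\pm\,\be^\pm(g)^\iota ,
\end{equation}
where $w=\mat0110$, the map $\iota$ is inversion on $G$, and the signs $\eta^\pm$ depend only on $F$ and $K$.

Put $\bar n(x)=\mat10x1$. Let $g_\fc^+$ have component $\bar n(1)\diag(1,\varpi_v)$ at each $v\mid\fc$, and $1$ elsewhere. Let $g_\fc^-$ have in addition the component $\bar n(1)\diag(1,\varpi_v^{\ord_vD})$ at each $v\mid D$. These components define vertices of the Bruhat--Tits tree fixed by $w$. If $\psi$ has conductor dividing $\fc$ and the level is prime to $\fc D$, the classes
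\[
x^+(\fc)=\#(\mathcal O_F/\fc)^\times\cdot\be^+(g_\fc^+),\qquad x^-(\fc)=\#(\mathcal O_F/\fc D)^\times\cdot\be^-(g_\fc^-)
\]
are integral. Listing the neighbours of a vertex shows that
\begin{equation}\label{eq:norm}
x^\pm(\fc v)=x^\pm(\fc)\,\big(T_v-\psi^\pm(\varpi_v)-\psi^\pm(\varpi_v)^{-1}\big).
\end{equation}
At level $U_0(N)$, Hecke's integral shows that the $f$-component of $x^\pm(\fc)$ is a fixed non-zero vector times $\theta_\fc(E^\pm)^\iota$, up to a sign and an element of $G$. The two vectors have opposite signs at every real place, so they pair non-trivially. This gives the periods in \eqref{eq:MT}, and \eqref{eq:equiv} gives the functional equation $\theta_\fc(E^\pm)^\iota\in W(E^\pm)\,G\cdot\theta_\fc(E^\pm)$.

\begin{lem}\label{lem:char}
Let $\Sigma$ be a finite set of primes containing those above $p$. Any family of characters $F_v^\times\to\Z/p^k$, for $v\in\Sigma$, comes from a global character that is ramified outside $\Sigma$ only at auxiliary primes.
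\end{lem}
\begin{proof}
By Poitou--Tate duality, it suffices to show that each non-zero class in the finite group $H^1(G_{F,\Sigma},\mu_{p^k})$ is non-zero at some auxiliary prime outside $\Sigma$. As $p$ is odd, the class remains non-zero over $F(\mu_{p^k})$, where it cuts out an abelian extension. Since $\mathrm{SL}_2(\mathbb F_p)$ is perfect, this extension is linearly disjoint from $F(\mu_{p^k},E[p])$. Apply Chebotarev's theorem.
\end{proof}

\begin{lem}\label{lem:welldef}
Up to a unit, $\de_n(E^\eps)$ is independent of $\fr$ and of the $\chi_q$. It is unchanged when $\theta_{n\fr}$ is multiplied by a group element, and it vanishes unless $(-1)^{\nu(n)}=W(E^\eps)$.
\end{lem}
\begin{proof}
In $G=G_{n\fr}/p^k$, the inertia groups $\langle\gamma_q\rangle$ at $q\mid n$ are independent direct factors. Let $J$ be the augmentation ideal of $(\Z/p^k)[G]$. We claim that
\[
\theta_{n\fr}\equiv C\prod_{q\mid n}(\gamma_q-1)\pmod{J^{\nu(n)+1}}
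\]
for some $C\in\Z/p^k$. Let $s_q$ be the projection killing $\gamma_q$. Then $\prod_q(1-s_q)\theta_{n\fr}$ is a multiple of $\prod_q(\gamma_q-1)$. The factor at $q\mid n$ in \eqref{eq:MT} lies in $J^2$. By induction, a product of $i\geq1$ of the $s_q$ therefore maps $\theta_{n\fr}$ into $J^{2i+\nu(n)-i}$. This proves the claim.

It follows that $\de_n=C\prod_q\chi_q(\gamma_q)\doteq C$. Enlarging $\fr$ multiplies $C$ by a unit, by \eqref{eq:MT}. A group element does not change $C$, and $\iota$ multiplies it by $(-1)^{\nu(n)}$.
\end{proof}

\subsection{CM points}\label{subsec:CM}
For $S\in\cN_k$, take the quaternion algebra over $F$ of discriminant $N^-S$ that is ramified at all real places if $S$ is definite, and at all but one otherwise. Let $X_S$ be its Shimura set or compactified Shimura curve of Eichler level $N^+$, taken modulo the centre $\widehat F^\times$. If $S$ is definite, put $M_S=\Z_p[X_S]_\fm$, with the usual weighted pairing. If $S$ is indefinite, put $M_S=T_p(\mathrm{Pic}^0X_S)_\fm$, with the Weil pairing.

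On these modules, and on $H_{U_0(NS)}$, let $\mathrm{pr}_S$ be the projector onto the following joint eigenspace of the Atkin--Lehner involutions $W_v$. At $v\mid N$ take the sign belonging to $E$. At $q\mid S$ take the sign belonging to a $q$-new form with $a_q=\eps_q$; on $\mathrm{PGL}_2$ this means $W_q=-\eps_q$.

For $m\in\cN_k^{\mathrm{ac}}$, let $K[m]$ be the ring class field with group $\widehat K^\times/K^\times\widehat F^\times\widehat{\mathcal O}_m^\times$. Every inert prime not dividing $m$ splits completely in $K[m]/K$. The CM points of conductor $m$ on $X_S$ form one orbit under this group and the $W_v$. Choose one, form its Kolyvagin derivative as in \cite{Nek07}, trace over the class group, and apply $\mathrm{pr}_S$. Let $P_m$ be the $\fm$-component of the result, and put $P=P_1$. On a curve, $P_m$ is a point of $\mathrm{Pic}^0X_S\otimes\Z_p$, because the module of degrees is Eisenstein.

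By the norm relations, $P_m$ is Galois invariant modulo $p^k$ and the operators $T_\ell$ with $\ell\mid m$. Modulo these, it is independent of the chosen CM point up to sign.

\subsection{Selmer groups}
Call $q\in\cP_k^\eps$ \emph{active} for the sign $\eps$, and $\ell\in\cP_k^{\mathrm{ac}}$ active for both signs. Let $j\leq k$. If one of these primes $v$ is not active for $\eps$, then $H^1(F_v,E^\eps[p^j])=0$. If it is active, this group is the direct sum of two isotropic free $\Z/p^j$-modules of rank one. One is the unramified subgroup. The other, called \emph{transverse}, is the image of $H^1(F_v,(\mathrm{Frob}_v-1)E^\eps[p^j])$. Write $\fin_v$ and $\sing_v$ for the two coordinates.

For a square-free product $X$ of such primes, let $\Sel_X(E^\eps[p^j])$ be the Selmer group with the transverse condition at $X$ and the Kummer condition elsewhere. These conditions are self-dual and cartesian, so $\Sel_X(E^\eps[p^j])=\Sel_X(E^\eps[p^k])[p^j]$; see \cite[\S3.5]{MR}. We identify $H^1(K,E[p^j])$ with $\bigoplus_\eps H^1(F,E^\eps[p^j])$.

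\begin{lem}\label{lem:cheb}
Let $C^\pm\subset H^1(F,E^\pm[p^j])$ be finite subgroups, and let $h^\pm:C^\pm\to\Z/p^j$ be homomorphisms. Each of $\cP_k^+$, $\cP_k^-$ and $\cP_k^{\mathrm{ac}}$ contains infinitely many $v$ with $\fin_v\doteq h^\eps$ on $C^\eps$ for the active signs $\eps$.

One may also prescribe, compatibly, the Frobenius of $v$ in any finite Galois extension $L\supset K(E[p^k])$ of $F$ whose group has a central element fixing $K$ and acting as $-1$ on $E[p^k]$.
\end{lem}
\begin{proof}
By (a), the image of $G_K$ on $T_pE$ contains $\mathrm{SL}_2(\Z_p)$. So $K(E[p^k])$ is such a field $L$, and the three types of Frobenius occur in it. The central element makes restriction to $L$ injective on $C^\pm$. Since $E^+[p]$ and $E^-[p]$ are absolutely irreducible and not isomorphic, the map $G_L\to\bigoplus_\eps\mathrm{Hom}(C^\eps,E^\eps[p^j])$ is surjective. Modify a lift of the desired Frobenius by an element of $G_L$, and apply Chebotarev's theorem.
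\end{proof}

\section{Level raising operators}\label{sec:raising}

\subsection{Deformation rings}
For $v\mid p$, fix a finite extension $L_v\supset K$ of the completed maximal unramified extension of $F_v$. Choose it so that every weight two Hilbert eigenform lifting $\overline\rho$, with conductor exponent at most $\ord_vN$ at $v$, has Galois representation semistable over $L_v$. This is possible by \cite{Kis}, because there are finitely many inertial types of bounded conductor.

Call a finite $G_{L_v}$-module \emph{good} if it is a subquotient of a lattice in a semistable representation with Hodge--Tate weights in $\{0,1\}$. Liu's theorem \cite{Liu} says that a lattice all of whose finite quotients are good is semistable.

For a finite set $\Sigma\subset\cP_k$, let $R_\Sigma$ be the universal ring for deformations of the $G_F$-module $E[p]$ that have cyclotomic determinant, are unramified outside $Np$ and $\Sigma$, and have good finite quotients at all $v\mid p$. It exists by \cite{Ram}, and $R_\emptyset$ does not depend on $k$. Put $R=\varprojlim R_\Sigma$, with universal representation $\rho$. Let $I$ be the kernel of the map $R\to\Z_p$ given by $T_pE$.

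\begin{lem}\label{lem:e}
There is $e\in R_\emptyset$ that kills $IR_\emptyset$ and has non-zero image $e_f\in\Z_p$.
\end{lem}
\begin{proof}
By Liu's theorem, the tangent space of $R_\emptyset[1/p]$ at $I$ consists of classes in $H^1(F,\mathrm{ad}^0V_pE)$ that lie in $H^1_g$ above $p$. The Weil--Deligne representations of $E$ are pure, so $H^1_g=H^1_f$ above $p$ and $H^1=H^1_f$ at the other finite places. Newton and Thorne \cite[Theorem B]{NT} prove that $H^1_f(F,\mathrm{ad}^0V_pE)=0$ for every non-CM elliptic curve over a totally real field. So the localization of the noetherian ring $R_\emptyset$ at $I$ is a field, and the lemma follows.
\end{proof}

Lift $e$ to $R$. For $q\in\cP_k$, let $\phi=\phi_q$ be an arithmetic Frobenius corresponding to $\varpi_q$, and let $\sigma=\sigma_q$ generate tame inertia. Since $\overline\rho(\phi)$ is not scalar, there is a vector $\mathbf v$ such that $\mathbf v,\phi\mathbf v$ is a basis of $R^2$. Define $t_q,b_q\in R$ by
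\[
t_q=\mathrm{tr}\rho(\phi)-\eps_q(\Nm q+1),\qquad \sigma\mathbf v\in R\mathbf v+b_q\,\phi\mathbf v .
\]
Note that $t_q\in(p^k,I)$.

\begin{lem}\label{lem:b}
For $q\notin\Sigma$, the kernel of $R_{\Sigma\cup\{q\}}\to R_\Sigma$ is generated by $b_q$.
\end{lem}
\begin{proof}
Modulo $b_q$ we have $\sigma\mathbf v=x\mathbf v$ for some $x$, so $\sigma^{\Nm q}\phi\mathbf v=\phi\sigma\mathbf v=x\phi\mathbf v$. Since $\rho(\sigma)$ generates a pro-$p$ group, $\phi\mathbf v$ is also an eigenvector of $\sigma$, with eigenvalue $x^{-1}$. Thus $x^{\Nm q+1}=1$. As $p\nmid\Nm q+1$, we get $x=1$ and $\rho(\sigma)=1$.
\end{proof}

\begin{prop}\label{prop:T}
There are elements $T_S\in R$, for $S\in\cN_k$, such that $T_1=e$ and
\begin{align}
I\,T_S&=0&&\text{in }R_S/(p^k,\ t_{q'}:q'\mid S),\label{eq:T1}\\
b_q\,T_{Sq}&=e\,t_q\,T_S&&\text{in }R_{Sq}/(p^k,\ t_{q'}:q'\mid S),\text{ for }q\nmid S.\label{eq:T2}
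\end{align}
\end{prop}
\begin{proof}
The element $et_q$ vanishes in $R_\emptyset/p^k$. Enumerate $\cP_k$ and apply Lemma \ref{lem:b} one prime at a time. This gives $\mu_{qq'}\in R$ such that, for every finite $\Sigma$,
\[
e\,t_q=\sum_{q'\in\Sigma}\mu_{qq'}b_{q'}\quad\text{in }R_\Sigma/p^k .
\]
Put $T_S=e\det(\mu_{qq'})_{q,q'\mid S}$. Cramer's rule for the equations indexed by the primes of $Sq$ gives \eqref{eq:T2}. Cramer's rule for those indexed by the primes of $S$ shows that, in the ring of \eqref{eq:T1}, the determinant kills every $b_{q'}$. Finally, $eI$ maps into the ideal of $R_S$ generated by the $b_{q'}$, by Lemmas \ref{lem:e} and \ref{lem:b}.
\end{proof}

\subsection{Three local identities}
Fix $q\in\cP_k^\eps$, and let $\Delta\simeq\Z/p^k$ be the quotient of $(\mathcal O_F/q)^\times$ of order $p^k$. Let $\mathrm{Iw}\subset\mathrm{PGL}_2(F_q)$ be the upper triangular Iwahori subgroup. Let $\mathrm{Iw}_\Delta$ be the kernel of the map $\mathrm{Iw}\to\Delta$ given by the ratio of the diagonal entries. Write $U$ for the Hecke operator of $\diag(1,\varpi_q)$ and $\langle t\rangle$ for the diamond operators. Let $\alpha$ and $\beta=\alpha W_q$ be the degeneracy maps from level $\mathrm{Iw}$, and put $\gamma^\pm=\alpha\pm\eps\beta$.

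The ring $R$ acts on $H_{U_0(NS)}$ and $M_S$, and on their variants of level $\mathrm{Iw}$ or $\mathrm{Iw}_\Delta$ at $q\nmid S$, with $\mathrm{tr}\rho(\mathrm{Frob}_v)$ acting as $T_v$ \cite{Car94}. This action is self-adjoint and commutes with degeneracy maps. On Tate modules, the Galois action factors through an action of $\mathrm M_2(R)$. We use local-global compatibility at $q$ \cite{Car86b,Tay}. For instance, a $q$-new eigenform of level $\mathrm{Iw}$ lifting $\overline\rho$ has $a_q=\eps$, so $t_q$ kills it.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item At level $\mathrm{Iw}_\Delta$ the operator $U+\eps$ is invertible, and for some generator $z$ of the diamond operators
\[
(U-U^{-1})\,b_q\equiv2(z-1)\pmod{p^k,\ (z-1)^2}.
\]
\item On a Tate module of level $\mathrm{Iw}$, we have $\sigma-1\equiv b_q(\phi-\eps)\pmod{p^k}$.
\item At level $\mathrm{Iw}$,
\[
t_q=-\tfrac\eps2\,(\gamma^-)^*\gamma^-_*+(\gamma^+)^*\,\frac{t_q}{2(\Nm q+1+\eps T_q)}\,\gamma^+_* ,
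\]
and the denominator is a unit.
\end{enumerate}
\end{lem}
\begin{proof}
In the basis $(\phi-U)\mathbf v,\ \mathbf v$, local-global compatibility gives
\begin{equation}\label{eq:tri}
\rho(\phi)=\begin{pmatrix}\Nm q\,U^{-1}&1\\0&U\end{pmatrix},\qquad
\rho(\sigma)=\begin{pmatrix}z^{-1}&b_q\\0&z\end{pmatrix}.
\end{equation}
All eigenvalues of $U$ reduce to $\eps$. The upper right entry of $\phi\sigma=\sigma^{\Nm q}\phi$ reads
\[
\Big(U\sum_{i=0}^{\Nm q-1}z^{-2i}-\Nm q\,U^{-1}\Big)b_q=z-z^{-1}.
\]
The sum is $1$ modulo $(p^k,(z-1)^2)$, which proves (1). For $z=1$ the relation gives $(U-\eps)b_q=0$, and (2) follows from \eqref{eq:tri}.

For (3), both sides vanish on $q$-new forms. On old forms, use $t_q=T_q-\eps(\Nm q+1)$ together with $\gamma^\pm_*(\gamma^\pm)^*=2(\Nm q+1\pm\eps T_q)$ and $\gamma^\mp_*(\gamma^\pm)^*=0$.
\end{proof}

In (3) and its proof, $T_q$ is the usual Hecke operator at a level prime to $q$.

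\section{The higher Waldspurger formula}\label{sec:wald}

\subsection{Intermediate pairings}
Fix $n^\pm$ as in Theorem \ref{thm:W}(1), and put $n=n^+n^-$, which is definite. By Lemma \ref{lem:char} we may choose the characters $\chi_q$, for $q\mid n$, so that $\chi_q(\varpi_q)=0$ and $\chi_q$ is trivial on $F_v^\times$ for every other prime $v\mid NDpn$. Let $\fr$ be the product of the auxiliary primes at which they ramify.

For $S\mid n$, let $n_S^\pm$ be the part of $n^\pm$ prime to $S$. Take $\psi=(\chi_q)_{q\mid n_S^\pm}$, with values in $G_S^\pm=(\Z/p^k)^{\nu(n_S^\pm)}$, and put
\[
x_S^\pm=x^\pm(n_S^\pm\fr)\,\mathrm{pr}_S\in H_{U_0(NS)}\otimes\Z_p[G_S^\pm].
\]
These classes have two properties.

\emph{Newness.} Let $q\mid S$. By \eqref{eq:equiv}, we have $\beta_*=\pm\alpha_*$ on $x^\pm(n_S^\pm\fr)$. So $x_S^{\eps_q}$ is killed by $\alpha_*$ and $\beta_*$; it is $q$-new, and $t_q$ kills it. In the same way, at each prime of $N^-$ one of $x_S^+$, $x_S^-$ is new.

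\emph{Parity.} At a prime $v\mid NS$, the element $w$ is $W_v$ times a diagonal element on which $\psi$ is trivial. So \eqref{eq:equiv} shows that $x_S^\pm$ is an eigenvector of $\iota$. For $S=1$ the eigenvalue is $W(E^\pm)$, and each $q\mid S$ multiplies it by $\mp\eps_q$. Hence
\begin{equation}\label{eq:parity}
(x_S^\pm)^\iota=(-1)^{\nu(n_S^\pm)}x_S^\pm .
\end{equation}

Let $\cD_S:\Z_p[G_S^+\times G_S^-]\to\Z/p^k$ be the linear map sending a group element to the product of its coordinates. Put
\[
A_S=\cD_S\,(x_S^+T_S,\ x_S^-)\in\Z/p^k .
\]

\subsection{Trading a derivative for level raising}

\begin{prop}\label{prop:GS}
If $Sq\mid n$, then $A_{Sq}\doteq e_fA_S$.
\end{prop}
\begin{proof}
Assume that $\eps_q=1$. The other case is the same after exchanging $x^+$ and $x^-$ and replacing $U,W_q,\beta$ by their negatives. Use $\chi_q$ to write $G_S^+=\Delta\times G^+_{Sq}$. Let $H_\Delta$ be the homology lattice of level $U_0(NS)$ away from $q$ and $\mathrm{Iw}_\Delta$ at $q$.

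\emph{Step 1: three classes.} Define $x^\natural\in H_\Delta\otimes\Z_p[\Delta\times G^+_{Sq}]$ by the formula for $x_S^+$, with the $q$-component of $g$ replaced by $\bar n(1)$. It is integral. Since $w\,\bar n(1)\mathrm{Iw}_\Delta=\bar n(1)\mathrm{Iw}_\Delta$, it has the same parity as $x_S^+$.

Now use the $q$-component $1$, and the factor $\#\Delta$ in place of $\Nm q-1$. The resulting class is again integral. By \eqref{eq:equiv} it equals $\sum_{t\in\Delta}x^*\langle t\rangle\otimes t$ for some $x^*\in H_\Delta\otimes\Z_p[G^+_{Sq}]$. The same construction for the minus sign, with $\chi_q$ adjoined to $\psi$, gives $y\in H_\Delta\otimes\Z_p[G_S^-]$.

Denote the images of these classes at level $\mathrm{Iw}$ by $x_0^\natural$, $x_0^*$ and $y_0$. The parts of $x_0^*$ and $y_0$ on which $W_q=-1$ are $x^+_{Sq}$ and $x^-_{Sq}$. Moreover $\alpha_*y_0=-\beta_*y_0=x_S^-$.

The double coset defining $U$ is the union of the cosets $\diag(1,\varpi_q)\bar n(x)\mathrm{Iw}_\Delta$ for $x\in\mathcal O_F/q$. The $\bar n(x)$ with $x\neq0$ are the conjugates of $\bar n(1)$ by diagonal units. So \eqref{eq:equiv} shows that
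\begin{equation}\label{eq:improved}
\text{the map }h\otimes t\mapsto h\langle t\rangle^{-1}\text{ sends }x^\natural\text{ to }x^*(U-1).
\end{equation}

\emph{Step 2: differentiation.} Put $\omega(h)=\sum_{t\in\Delta}(h\langle t\rangle^{-1},y)\,t$. This map is linear over $\Z_p[\Delta]$. For $T$ in the algebra $R[U,z]$ of operators on $H_\Delta$, put
\[
\Phi(T)=\cD_{Sq}\,\omega(x^\natural T)\in(\Z/p^k)[\Delta\times\Delta],\qquad
\Phi^*(T)=\cD_{Sq}\,\omega(x^*T)\in(\Z/p^k)[\Delta].
\]
The first factor $\Delta$ comes from $\omega$ and the second from $\psi$. The newness argument applies to $x^\natural$, $x^*$ and $y$, so $\Phi$ and $\Phi^*$ vanish on multiples of $t_{q'}$ for $q'\mid S$.

Let $\partial$ be the linear extension of the identification $\Delta=\Z/p^k$. Let $\partial_1$ and $\partial_2$ be those of the two projections of $\Delta\times\Delta$. The map $\cD_{Sq}$ involves $\nu(n_S^+)-1$ coordinates of $G_S^+$. By the parity of $x^\natural$, the element $\Phi(T)$ therefore changes sign under inversion of the second factor. Hence $\partial_1\Phi(T)=0$, and \eqref{eq:improved} gives
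\begin{equation}\label{eq:GS}
-\partial_2\Phi(T)=\partial\,\Phi^*((U-1)T).
\end{equation}
We evaluate both sides at $T=b_qT_{Sq}$.

\emph{Step 3: the right side.} By Lemma \ref{lem:local}(1), it is a unit times
\[
\cD_{Sq}\big(x_0^*\,T_{Sq}\,2U(U+1)^{-1},\ y_0\big).
\]
The part of $x_0^*$ with $W_q=1$ has the parity opposite to \eqref{eq:parity}, so $\cD_{Sq}$ kills it. The other part is $x_{Sq}^+$, on which $U=1$. Thus the right side of \eqref{eq:GS} is a unit times $A_{Sq}$.

\emph{Step 4: the left side.} By \eqref{eq:T2} we may replace $T$ by $et_qT_S$. We have $\gamma^+_*y_0=0$ and $\gamma^-_*y_0=2x_S^-$. So Lemma \ref{lem:local}(3) gives
\[
\partial_2\Phi(T)=\cD_S(x_0^\natural\,et_qT_S,\ y_0)=\cD_S\big((\beta_*x_0^\natural-\alpha_*x_0^\natural)\,eT_S,\ x_S^-\big).
\]
Here $\beta_*x_0^\natural=x_S^+$. Since $\bar n(1)$ is an integral matrix, $\alpha_*x_0^\natural$ is invariant under multiplication by $\Delta$. It is therefore a multiple of $\sum_{t\in\Delta}t$, which $\partial$ kills. Finally, newness and \eqref{eq:T1} allow us to replace $e$ by $e_f$. Thus $\partial_2\Phi(T)=e_fA_S$.
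\end{proof}

\subsection{Proof of Theorem \ref{thm:W}(1)}
By Proposition \ref{prop:GS}, $A_n\doteq e_f^{\nu(n)}A_1$. At level $U_0(N)$, the operator $T_1=e$ is $e_f$ times the projector onto the $f$-component. By \S\ref{subsec:symbols} and Lemma \ref{lem:welldef}, a fixed power of $p$ times $A_1$ equals, up to a unit, a fixed power of $p$ times $\de_{n^+}(E)\de_{n^-}(E^K)$.

For $S=n$ the groups $G_S^\pm$ are trivial. By \eqref{eq:norm}, the primes $v\mid\fr$ contribute operators $T_v\mp2$. By \eqref{eq:T1}, these can be replaced by the units $a_v\mp2$. It remains to find a constant $c_0\in\Q_p^\times$, independent of $n$ and $k$, such that
\begin{equation}\label{eq:classical}
\big(x^+(1)\,\mathrm{pr}_nT,\ x^-(1)\,\mathrm{pr}_n\big)=c_0\,(TP,P)\qquad\text{for all }T\in R.
\end{equation}

By newness, both sides are sums over the same newforms $g$. These have conductor $M$ with $N^-n\mid M\mid Nn$. Suppose first that $M=Nn$, and that $g$ has the prescribed Atkin--Lehner signs; otherwise both terms vanish. Hecke's integral and Poincar\'e duality show that the $g$-term on the left is
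\[
T(g)\,\frac{L(g,1)L(g,\chi_K,1)}{(g,g)_{U_0(M)}}
\]
times a non-zero constant depending only on $F$ and $K$. Here $(g,g)_{U_0(M)}$ is the Petersson integral over $Y_{U_0(M)}$ for the hyperbolic measure. The explicit Waldspurger formula of Cai--Shu--Tian \cite[Theorem 1.8]{CST}, for the trivial character and $M$ prime to $D$, makes the same assertion about the $g$-term on the right. This defines $c_0$.

In general, $M$ differs from $Nn$ only at primes $v$ split in $K$. At such a prime, the quaternion algebra and its order may be identified with the standard ones so that $K_v$ is diagonal. The $v$-components of $x^+(1)$, $x^-(1)$ and $P$ then all come from the torus-invariant functional on the local representation. This functional is unique up to a scalar, and is non-zero on the new vector. Passing from level $M$ to level $Nn$ and applying $\mathrm{pr}_n$ therefore multiplies both $g$-terms by the same local factor.

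This proves \eqref{eq:classical}. Both pairings are $\Z_p$-valued, so $c_0$ can be taken in $\Q_p^\times$.\qed

\section{Reciprocity laws}\label{sec:rec}

\subsection{Symmetric tensors of Selmer classes}
Let $S\in\cN_k$, $m\in\cN_k^{\mathrm{ac}}$ and $j=\lfloor k/2\rfloor$. The $t_q$ with $q\mid S$ kill $M_S$. By \eqref{eq:T1}, the pairing $(T_Sx,y)\bmod p^k$ therefore factors through $\overline M_S=M_S/(p^k,I)M_S$. For definite $S$, put $\Lambda_{S,m}=(T_SP_m,P_m)\in\Z/p^k$.

Suppose that $S$ is indefinite. Then $\overline M_S\simeq E[p^k]\otimes Q$ for a finite group $Q=\bigoplus_i\Z/p^{k_i}$. The pairing is the tensor product of the Weil pairing with a symmetric form $(B_{ii'})$ on $Q$. The Kummer class of $P_m$ in $H^1(K[m],\overline M_S)$ is Galois invariant. Since $E(K[m])[p]=0$, it descends uniquely to a class $\kappa_{S,m}\in H^1(K,\overline M_S)$.

If $k_i<j$, then $B_{ii'}\equiv0\pmod{p^j}$ for all $i'$. Each of the other indices gives a projection $\kappa_{S,m,i}\in H^1(K,E[p^j])$. Put
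\[
z_{S,m}=\sum_{k_i,k_{i'}\geq j}B_{ii'}\ \kappa_{S,m,i}\otimes\kappa_{S,m,i'} .
\]
If $S=1$ is indefinite, then $(ex,y)$ is a fixed non-zero multiple of the Weil pairing of the images of $x,y$ in $T_pE$. Thus $z_{1,m}$ is a fixed non-zero multiple of $\kappa_m\otimes\kappa_m$, up to an error killed by a fixed power of $p$.

\begin{lem}\label{lem:selmer}
There is a constant $C$, independent of $k$, $S$ and $m$, such that $p^C\kappa_{S,m,i}\in\bigoplus_\eps\Sel_{Sm}(E^\eps[p^j])$.
\end{lem}
\begin{proof}
The class is unramified outside $NpSm$. For $v\mid N$ with $v\nmid p$, the order of $H^1(K_v,E[p^j])$ is bounded independently of $j$.

Let $\ell\mid m$. The derivative operator at $\ell$ acts on reductions modulo $\ell$ through its augmentation, which is divisible by $p^k$. So the Kummer class of $P_m$ vanishes in the completions of $K[m]$ above $\ell$. This is the transverse condition.

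Let $q\mid S$. Over $K_q$ the Jacobian is uniformized by a split torus, so the Kummer class takes values in the toric part of $M_S$. In \eqref{eq:tri}, with $U=\eps_q$ and $z=1$, this part is $\mathbf nM_S$ for $\mathbf n=\mat0100$: both are the saturation of $(\sigma-1)M_S$. As $\mathbf n\equiv\phi-\eps_q\pmod{p^k}$, the class is transverse.

Finally let $v\mid p$. Over $L_v$ the class is the image of a Kummer class, so the extension of $\Z/p^j$ by $E[p^j]$ that it defines is good. Let $Z_j\subset Z=H^1(K_v,T_pE)$ be the subgroup of classes whose extension is good modulo $p^j$. The $Z_j$ are closed and decreasing, and by Liu's theorem their intersection is $H^1_g=H^1_f$. By compactness, $Z_{j_0}\subset H^1_f+pZ$ for some $j_0$. If $px\in Z_j$, then passing to a subquotient shows that $x\in Z_{j-1}$. By induction, $Z_j\subset H^1_f+p^{j-j_0+1}Z$ for $j\geq j_0$. The cokernel of $Z\to H^1(K_v,E[p^j])$ embeds in the finite group $H^2(K_v,T_pE)$, and the lemma follows.
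\end{proof}

\subsection{The two laws}

\begin{prop}\label{prop:rec}
Let $Sq\in\cN_k$ and $m\in\cN_k^{\mathrm{ac}}$. The following hold in $\Z/p^j$.
\begin{enumerate}
\item If $S$ is definite, then $\sing_q^{\otimes2}(z_{Sq,m})\doteq e_f\,\Lambda_{S,m}$.
\item If $S$ is indefinite, then $\Lambda_{Sq,m}\doteq e_f\,\fin_q^{\otimes2}(z_{S,m})$.
\end{enumerate}
\end{prop}

We use the standard descriptions of the bad reduction of Shimura curves and of their CM points, recalled in the proof. See \cite{Rib,BD97,BD05} over $\Q$, and \cite{Car86a} and \cite[\S1]{Nek12} over $F$.

We also use Grothendieck's monodromy formula. The Tate module of a semistable curve surjects onto the first homology $\mathcal X$ of the dual graph, and its toric part is $\mathcal X^\vee(1)$. Up to a unit, $((\sigma-1)x,y)$ is the pairing of the images of $x,y$ in $\mathcal X$ given by the edge lengths.

\begin{proof}
Put $\eps=\eps_q$. Let $X'$ and $M'$ be the analogues of $X_S$ and $M_S$ with level $\mathrm{Iw}$ at $q$. Since $t_qT_S$ kills $M_S/p^k$, Proposition \ref{prop:T} and Lemma \ref{lem:local}(3) give
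\begin{equation}\label{eq:key}
(b_qT_{Sq}\,x,\ y)\equiv-\tfrac\eps2\,e_f\,(T_S\gamma^-_*x,\ \gamma^-_*y)\pmod{p^k}\qquad(x,y\in M').
\end{equation}

(1) By the \v Cerednik--Drinfeld theorem, $X_{Sq}$ is totally degenerate over $K_q$. Its dual graph has vertex set $X_S\sqcup X_S$ and edge set $X'$, with endpoint maps $\alpha,\beta$, and the edge lengths are the usual weights. So $\mathcal X_\fm$ is the $q$-new sublattice of $M'$. A Galois orbit of CM points reduces to the components indexed by an orbit of Gross points in one copy of $X_S$, which we take to be the first.

The cokernel of the boundary map of the graph is Eisenstein. Hence there is $x\in M'$ with $\alpha_*x=P_m$ and $\beta_*x=0$. By Raynaud's description of the component group \cite[Appendix]{BD97}, the point $P_m$ of the Jacobian lifts to a point of the uniformizing torus with valuation $\pm(x,\cdot)\in\mathcal X_\fm^\vee$. Up to a unit, its Kummer cocycle thus sends $\sigma$ to the element $\xi=(x,\cdot)$ of the toric part.

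Write $\xi=\mathbf n\xi'$ with $\xi'\in M_{Sq}$. By the definition of $z_{Sq,m}$,
\[
\sing_q^{\otimes2}(z_{Sq,m})\doteq(T_{Sq}\xi,\xi').
\]
Embed $\mathcal X_\fm^\vee$ in $\mathcal X_\fm\otimes\Q_p$ by the monodromy pairing, so that $\xi$ becomes the $q$-new component $x^{\mathrm{new}}$ of $x$. Since $(\sigma-1)\xi'=b_q\xi$, the image of $\xi'$ in $\mathcal X_\fm$ is a unit times $b_qx^{\mathrm{new}}$. As $b_q$ kills old forms, we obtain $(T_{Sq}\xi,\xi')\doteq(b_qT_{Sq}x,x)$. Now apply \eqref{eq:key}, noting that $\gamma^-_*x=P_m$.

(2) The special fibre of $X'$ at $q$ consists of two copies of the special fibre $\overline X$ of $X_S$, glued along the supersingular locus. The pair $(\alpha,\beta)$ restricts to $(1,\mathrm{Fr})$ on one copy and to $(\mathrm{Fr},1)$ on the other. The supersingular locus is identified with $X_{Sq}$, and CM points reduce to Gross points. Under this identification $\mathcal X_\fm=M_{Sq}$, compatibly with the pairings.

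Lift $P_m\in M_{Sq}$ to $x\in M'$, and put $\xi=\gamma^-_*x$. The monodromy formula, Lemma \ref{lem:local}(2) and \eqref{eq:key} give, modulo $p^k$,
\[
\Lambda_{Sq,m}\doteq(T_{Sq}(\sigma-1)x,x)=(b_qT_{Sq}(\phi-\eps)x,x)\doteq e_f\,(T_S(\phi-\eps)\xi,\xi).
\]

To compute $\xi$, specialize $x$ to the \'etale homology of the special fibre relative to its singular points. This gives two classes $c_1,c_2\in H_1(\overline X,X_{Sq})_\fm$, where $c_1$ has boundary $\pm P_m$. By functoriality,
\[
\alpha_*x=c_1+\phi c_2,\qquad\beta_*x=\phi c_1+c_2,\qquad\text{so}\qquad\alpha_*x-\phi\beta_*x=(1-\phi^2)c_1 .
\]
The relative homology is the Tate module of the $1$-motive formed by the Jacobian and the supersingular divisors. Hence $(\phi^2-1)c_1$ is, up to sign, the value at $\phi^2$ of a Kummer cocycle of $P_m$. It follows that $\xi\equiv\pm\kappa_{S,m}(\phi^2)$ in $\overline M_S/(\phi-\eps)$.

On $E[p^k]$, the Weil pairing of $(\phi-\eps)u$ with $u'$ is a perfect symmetric form on the free rank one quotient $E[p^k]/(\phi-\eps)$. Therefore $(T_S(\phi-\eps)\xi,\xi)\doteq\fin_q^{\otimes2}(z_{S,m})$ modulo $p^j$.
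\end{proof}

\subsection{Kolyvagin's relation}
Let $S$ be indefinite. Call $\ell\in\cP_k^{\mathrm{ac}}$ \emph{deep for $S$} if $\rho(\mathrm{Frob}_\ell)$ is conjugate to a complex conjugation in $\mathrm{GL}_2(\mathbb T/p^k)$, where $\mathbb T$ is the image of $R$ in $\mathrm{End}(M_S)$. Lemma \ref{lem:cheb} can produce primes deep for finitely many given $S$. Indeed, the closed commutator subgroup of $G_F$ contains an element acting as $-1$ on $E[p]$. A sufficiently large $p$-power of it acts as $-1$ in all these finite quotients.

If the primes of $m\ell$ are deep for $S$, their Hecke operators lie in $p^k\mathbb T$, and Kolyvagin's construction applies to the $\fm$-part of the Jacobian itself. His relation \cite[\S5]{Nek07} says that the value of $\kappa_{S,m\ell}$ on a generator of inertia at $\ell$ is a unit times $\mathrm{Frob}_\ell\cdot\kappa_{S,m}(\mathrm{Frob}_\ell^2)$. The Frobenius inverts this inertia group, so the relation exchanges the two signs:
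\begin{equation}\label{eq:koly}
(\sing_\ell^{-\eps})^{\otimes2}(z_{S,m\ell})\doteq(\fin_\ell^{\eps})^{\otimes2}(z_{S,m}).
\end{equation}
The superscripts indicate the eigenspace. For the classes $\kappa_m$ of $E$, the same relation holds for all $m\ell\in\cN_k^{\mathrm{ac}}$.

\section{Structural comparisons}\label{sec:comparison}

\subsection{Passing to the limit}
Fix a non-principal ultrafilter on the positive integers. From now on, a \emph{prime} of type $+$, $-$ or $\mathrm{ac}$ is a sequence $(v_k)$ with $v_k$ in $\cP_k^+$, $\cP_k^-$ or $\cP_k^{\mathrm{ac}}$, taken modulo the ultrafilter. Let $X$ be a product of distinct primes.

For fixed $j$, the groups $\Sel_{X_k}(E^\eps[p^j])$ have bounded order, so their ultraproduct is finite. These ultraproducts are the $p^j$-torsion subgroups of their direct limit $\Sel_X^\eps$, which is a cofinitely generated $\Z_p$-module. Write $r_X^\eps$ for its corank, $\cT_X^\eps$ for its Tate module, and $l_X^\eps$ for the length of $(\Sel^\eps_X)_{/\mathrm{div}}$. We have $\Sel_1^\eps=\Sel(F,E^\eps[p^\infty])$.

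A sequence of elements of $\Z/p^k$ has a limit in $\Z_p$ along the ultrafilter. For each of our collections, $\partial^{(i)}$ is the least valuation of such a limit over all products of $i$ primes. After dividing by $e_f^{\nu(S)}$, and using Lemma \ref{lem:selmer}, we obtain from $\Lambda_{S,m}$ and $z_{S,m}$ the limits
\[
\lambda_{S,m}\in\Q_p,\qquad \zeta_{S,m}\in(\cT^+_{Sm}\oplus\cT^-_{Sm})^{\otimes2}\otimes\Q_p .
\]
The $\zeta_{S,m}$ satisfy \eqref{eq:koly}, and Proposition \ref{prop:rec} becomes
\begin{equation}\label{eq:laws}
\sing_q^{\otimes2}(\zeta_{Sq,m})\doteq\lambda_{S,m},\qquad \fin_q^{\otimes2}(\zeta_{S,m})\doteq\lambda_{Sq,m},
\end{equation}
for definite and indefinite $S$ respectively.

Consider finitely many non-zero elements of the modules $\cT_X^\eps$, for various $X$. For each sign they lie in one free $\Z_p$-module, obtained by relaxing the local conditions, and some linear form is non-zero on all of them. This can be detected modulo a fixed $p^j$. By Lemma \ref{lem:cheb}, there is therefore a new prime $v$, of any type, such that $\fin_v$ is non-zero on all the given elements of active sign. We call such a prime \emph{generic}.

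\begin{lem}\label{lem:dual}
Let $v\nmid X$ be active for $\eps$. Exactly one of the maps $\fin_v:\cT_X^\eps\to\Z_p$ and $\sing_v:\cT_{Xv}^\eps\to\Z_p$ is non-zero. Let $X'$ be the index, $X$ or $Xv$, for which this happens, let $X''$ be the other index, and let $p^a\Z_p$ be the image. Then
\[
r^\eps_{X''}=r^\eps_{X'}-1,\qquad l^\eps_{X''}=l^\eps_{X'}+2a .
\]
\end{lem}
\begin{proof}
Modulo $p^j$, the image of the Selmer group relaxed at $v$ is its own orthogonal complement in a hyperbolic plane, by global duality. If $(x,y)$ and $(x',y')$ lie in it, then $xy=x'y'=xy'+x'y=0$. The valuations of $xy'$ and $x'y$ add up to at least $2j$, so both products vanish. Hence the image is $p^{a_j}\Z/p^j\oplus p^{j-a_j}\Z/p^j$ for some $a_j$. The two summands are the images of $\Sel_X^\eps[p^j]$ and $\Sel_{Xv}^\eps[p^j]$, and the two maps have the same kernel. Thus
\[
\len\Sel_X^\eps[p^j]-\len\Sel_{Xv}^\eps[p^j]=j-2a_j .
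\]
If $\fin_v(\cT_X^\eps)=p^a\Z_p\neq0$, then $a_j=a$ for large $j$. Otherwise $j-a_j$ is eventually a constant $a$, and $\sing_v(\cT_{Xv}^\eps)=p^a\Z_p$. Let $j\to\infty$.
\end{proof}

The $p$-parity theorem for non-CM elliptic curves over totally real fields \cite[Theorem A]{Nek13} states that $(-1)^{r^\eps}=W(E^\eps)$. By Lemma \ref{lem:dual}, the sum $r^+_{Sm}+r^-_{Sm}$ is then even exactly when $S$ is definite.

\begin{lem}\label{lem:fitt}
Let $X$ range over the products of $i$ primes of a given type active for $\eps$. The least length of $\Sel_X^\eps$ is $f_i^\eps$ if $i\equiv r^\eps\pmod 2$, and is infinite otherwise.

For type $\mathrm{ac}$, suppose that $i+1-r^\eps$ and $i-r^{-\eps}$ are even and non-negative. Then the least value of $l_X^++l_X^-$, subject to $r_X^\eps=1$ and $r_X^{-\eps}=0$, is $f_{i+1}^\eps+f_i^{-\eps}$.
\end{lem}
\begin{proof}
The parity assertion follows from Lemma \ref{lem:dual}. The group $\Sel_X^\eps$ contains the kernel of a map $\Sel_1^\eps\to(\Q_p/\Z_p)^i$, so its length is at least $f_i^\eps$. To attain this bound, add primes one at a time by Lemma \ref{lem:cheb}, as follows.

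If $r_X^\eps>0$, take $\fin_v$ injective on a summand $\Q_p/\Z_p$. Then $a=0$, and $\Sel_{Xv}^\eps=\ker(\fin_v)$ is a complement of that summand.

If $\Sel_X^\eps$ is finite, take $\fin_v$ injective on a cyclic summand of maximal order $p^a$. Its kernel $Z$ is a complement of that summand. By Lemma \ref{lem:dual} and its proof, $\Sel_{Xv}^\eps$ is the sum of $Z$ and a group $\Q_p/\Z_p$, and $l_{Xv}^\eps=\len Z-a$. So these two subgroups meet in a cyclic group of order $p^a$, which is a direct summand of $Z$. After the next step, two cyclic summands of maximal order have been removed. This proves the first statement.

For the second, if $r_X^\eps=1$, then $l_X^\eps=\len\Sel^\eps_{Xv}\geq f^\eps_{i+1}$ for a prime $v$ as in the first case. Equality holds when $X$ is constructed as above. By Lemma \ref{lem:cheb}, primes of type $\mathrm{ac}$ can be chosen in this way for both signs at once.
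\end{proof}

\subsection{Rigidity}
Call $(S,m)$ a \emph{core vertex} if $r_{Sm}^++r_{Sm}^-\leq1$. If $S$ is indefinite, then at a core vertex $\zeta_{S,m}$ is a scalar times the square of a generator of $\cT^+_{Sm}\oplus\cT^-_{Sm}$. Let $\ord_p\zeta_{S,m}$ be the valuation of that scalar. At a core vertex put
\[
u(S,m)=-l_{Sm}^+-l_{Sm}^-+\begin{cases}\ord_p\lambda_{S,m}&\text{if $S$ is definite},\\ \ord_p\zeta_{S,m}&\text{if $S$ is indefinite}.\end{cases}
\]

\begin{prop}\label{prop:rigid}
\begin{enumerate}
\item If $\lambda_{S,m}\neq0$, then $(S,m)$ is a core vertex. If $1$ is indefinite and $\zeta_{1,m}\neq0$, then $(1,m)$ is a core vertex.
\item The function $u$ takes a single value $u_0\in\Z\cup\{\infty\}$ on the core vertices $(S,1)$. If $1$ is indefinite, it takes the same value on the core vertices $(1,m)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose that $S$ is definite and $r_{Sm}^\eps>0$. For a generic $q$ of type $\eps$, Lemma \ref{lem:dual} shows that $\sing_q$ vanishes on $\cT^\eps_{Sqm}$. So $\lambda_{S,m}=0$ by \eqref{eq:laws}.

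Suppose that $\zeta_{1,m}\neq0$. This tensor is a multiple of the square of the limit of $\kappa_m$, so \eqref{eq:laws} gives $\lambda_{q,m}\neq0$ for a generic $q$ of suitable type. Then $r^\pm_{qm}=0$, and $(1,m)$ is a core vertex.

(2) Let $(S,m)$ and $(Sq,m)$ be core vertices, and let $a$ be as in Lemma \ref{lem:dual}. On passing from the indefinite vertex to the definite one, the valuation increases by $2a$, by \eqref{eq:laws}. So does $l^++l^-$. Hence $u(S,m)=u(Sq,m)$.

Next let $(S,m)$ and $(S,m\ell)$ be indefinite core vertices, where either $S=1$ or the primes of $m\ell$ are deep for $S$. Say $r^\eps_{Sm}=1$, so that $r^{-\eps}_{Sm\ell}=1$. Let $a$ and $a'$ be the exponents of Lemma \ref{lem:dual} for $\eps$ and $-\eps$. By \eqref{eq:koly}, the valuation increases by $2a-2a'$, and so does $l^++l^-$. Hence $u(S,m)=u(S,m\ell)$.

It remains to connect the vertices by moves of these two kinds. Fix a product $X$, and adjoin generic primes of one type successively. For any divisor of $X$ and any active sign, each step lowers a positive corank by one and raises a zero corank to one. So we reach a product $Y$ of new primes such that $r^\eps_{X'Y}\leq1$ for all $X'\mid X$ and all active signs $\eps$. A corank that starts at most one stays at most one. Thus any two divisors of $X$ with active coranks at most one are joined, through the products $X'Y$, by a path with the same property.

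For the vertices $(S,1)$, apply this first to the primes of type $+$, after arranging $r_S^-=0$ by one generic prime, and then to those of type $-$. For the vertices $(1,m)$, apply it to the primes of type $\mathrm{ac}$. The total corank is then odd, so the path consists of core vertices.

Finally, suppose that $1$ is indefinite, and start from an indefinite core vertex $(S,1)$. Adjoin generic primes of type $\mathrm{ac}$, deep for all indefinite divisors of $S$, until $r^\pm_{S'm}\leq1$ for all $S'\mid S$. Adjoin one more such prime $\ell$. For indefinite $S'\mid S$, the vertices $(S',m)$ and $(S',m\ell)$ are core vertices joined by a move. For definite $S'$, the coranks at $S'm$ are $(0,0)$ or $(1,1)$, so one of $(S',m)$ and $(S',m\ell)$ is a core vertex. We can therefore remove the primes of $S$ two at a time and arrive at $(1,m)$.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:proofs}
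Put $u_1=u_0+C_1-C_2$. For all products $n^\pm$ of primes of type $\pm$, we have in $\Z\cup\{\infty\}$
\begin{equation}\label{eq:master}
\ord_p\de_{n^+}(E)+\ord_p\de_{n^-}(E^K)=u_1+\len\Sel^+_{n^+}+\len\Sel^-_{n^-}.
\end{equation}
If $(-1)^{\nu(n^\pm)}=W(E^\pm)$ for both signs, this follows from Theorem \ref{thm:W}(1) and Proposition \ref{prop:rigid}. Otherwise both sides are infinite, by Lemma \ref{lem:welldef} and parity.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Fix $n^-$ with $\de_{n^-}(E^K)\neq0$. By \eqref{eq:master}, $\ord_p\de_{n^+}(E)$ is the sum of $\len\Sel^+_{n^+}$ and a constant in $\Z\cup\{\infty\}$. Now apply Lemma \ref{lem:fitt}. The constant is $\partial^{(\infty)}(\kn(E))$, because $f_i^+=0$ for large $i$. The cyclic summands of $\Sel(F,E[p^\infty])_{/\mathrm{div}}$ occur in pairs, by the Cassels--Tate pairing, so they are determined by the $f^+_{r+2i}$ as stated.
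\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GZ}]
By parity, $i+1\equiv r^{\eps_i}$ and $i\equiv r^{-\eps_i}\pmod2$. So \eqref{eq:master} and Lemma \ref{lem:fitt} show that the right side of \eqref{eq:GZ} is $u_1+f_{i+1}^{\eps_i}+f_i^{-\eps_i}$.

The tensor $\zeta_{1,m}$ is a fixed non-zero multiple of the square of the limit of $\kappa_m$. By Proposition \ref{prop:rigid}, this limit vanishes unless $(1,m)$ is a core vertex. In that case
\[
2\ord_p\kappa_m+c=u_1+l_m^++l_m^-
\]
for a fixed integer $c$. A core vertex with $\nu(m)=i$ has $r_m^{\eps_i}=1$ and $r_m^{-\eps_i}=0$. By Lemma \ref{lem:dual}, there is none if $f_{i+1}^{\eps_i}+f_i^{-\eps_i}$ is infinite. Lemma \ref{lem:fitt} now gives
\[
2\,\partial^{(i)}(\ks)+c=u_1+f_{i+1}^{\eps_i}+f_i^{-\eps_i}.
\]
This proves \eqref{eq:GZ}. It also shows, with \eqref{eq:master}, that both non-vanishing conditions are equivalent to $u_1<\infty$. The remaining assertions follow from Theorem \ref{thm:structure} for $E$ and $E^K$, because $f_i^\eps$ is finite exactly for $i\geq r^\eps$ and is zero for large $i$. The proof of Theorem \ref{thm:structure} applies to $E^K$ because \eqref{eq:master} is symmetric.
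\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}(2)]
For definite $S=n^+n^-$, Proposition \ref{prop:rigid} shows that $\ord_p\lambda_{S,1}+C_1-C_2$ equals the right side of \eqref{eq:master}. Take the minimum over $\nu(S)=i$, and apply Lemma \ref{lem:fitt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
We use the theorem of Friedberg--Hoffstein \cite[Theorem B]{FH}. Prescribe the behaviour of a quadratic twist at a finite set of places containing the bad and the real ones, which fixes its root number. If the root number is $1$, infinitely many such twists have non-zero central value. If it is $-1$, infinitely many have a simple zero.

(1) If $L(A,1)\neq0$, then $\de_1(A)\neq0$. In the case of a simple zero, the hypothesis allows us to choose a field $K'$ satisfying (a) and (b) for $A$, ramified at some prime not dividing $NDp$, and with $L(A^{K'},1)\neq0$. The Heegner point of $A$ over $K'$ has infinite order by the Gross--Zagier formula \cite{YZZ}. So $u_0<\infty$ for the pair $(A,K')$, and $(1,1)$ is a core vertex. By parity, the Selmer coranks of $A$ and $A^{K'}$ are $1$ and $0$.

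By Lemma \ref{lem:cheb}, there is a generic prime $q$ of type $+$ for $(A,K')$ that is also inert in $K$. Then \eqref{eq:master} for $(A,K')$ gives $\de_q(A)\neq0$.

(2) The root number of $E^K$ is $W(E)(-1)^{d+\nu(N^-)}$. We can make it $1$, with (b) satisfied, if $E$ has a prime of multiplicative reduction or if $W(E)=(-1)^d$. In the remaining case allowed by the hypothesis, $d$ is odd, and we take $N^-=1$ and a twist with a simple zero. All but finitely many of the resulting fields $K$ satisfy (a). Now apply (1).
\end{proof}

\end{document}
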